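\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\calclayout

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}/p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\QS}{Q\Sigma_b^{S^1}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Mat}{\mathrm{Mat}_2(\CC)}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\Res}{Res}

\title[The quantum Steenrod operation of $T^*\PP^1$]{A short computation of the equivariant quantum Steenrod operation of $T^*\PP^1$}
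\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lee's theorem that the $S^1$-equivariant quantum Steenrod operation of the fiber class of $T^*\PP^1$ is given in all degrees by Chern class integrals over projective spaces, and is flat for the quantum connection. We view a perturbed curve as a matrix-valued function on the sphere, which reduces the compactness analysis to the Arzel\`a--Ascoli theorem. Flatness is then read off from the integrals, which identify the operation with the $p$-curvature for every odd prime.
\end{abstract}

\maketitle

\section{Background and Results}

\subsection{Overview of the context}
Our aim is to reprove, by elementary means, the main theorem of \cite{Lee23}. It concerns the mod $p$ quantum cohomology of $X=T^*\PP^1$, where $p$ is an odd prime.

Let $S^1$ rotate the fibers of $X$, with equivariant parameter $h$, and let $b$ be the class dual to a fiber. Then $1,b$ is a basis of $H^*_{S^1}(X;\Fp)$, and $b^2=0$. The zero section has normal Euler class $h-2b$, so the localized Poincar\'e pairing is
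\begin{equation}\label{eq:pairing}
(1,1)=2h^{-2},\qquad (1,b)=h^{-1},\qquad (b,b)=0.
\end{equation}
The equivariant quantum connection (\cite{BMO11}; see also Remark~\ref{rem:product}) is
\begin{equation}\label{eq:connection}
\nabla=tq\partial_q-b\,\ast,\qquad\text{where}\quad b\ast 1=b,\quad b\ast b=\frac{q}{1-q}\,(h^2-2hb).
\end{equation}

Quantum Steenrod operations \cite{Fuk97,Wil20} count spheres constrained at the $p$-th roots of unity, equivariantly for the rotation group $\Zp$, whose equivariant parameter is $t$. On closed manifolds, Seidel and Wilkins \cite{SW22} showed that they commute with the quantum connection. This alone does not determine them, because $q\partial_q$ kills $q^p$. Lee defined an $S^1$-equivariant version $\QS$ and computed it for $X$ in every degree.

\subsection{Main result}
Let $\cP_d\cong\PP^{2d+1}$ be the projective space of pairs of binary forms of degree $d$, and let $H$ be its equivariant hyperplane class.

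\begin{thm}\label{thm:main}
For every odd prime $p$, the operation $\QS$ of $T^*\PP^1$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its classical term is the cup product with $\mathrm{St}(b)=b^p-t^{p-1}b$.
\item For $d\ge1$ and $i,j\in\{0,1\}$, the coefficient of $q^d$ in $(\QS(b^i),b^j)$ is
\begin{multline*}
h\int_{\cP_d}\ctop(\Obs)\,\ctop(\IC)\\
=h\sum_{c\in\Fp}\Res_{H=ct}\frac{(H^p-t^{p-1}H)\,(H-dt)^iH^j\prod_{k=1}^{d-1}(H-kt-h)^2}{\prod_{k=0}^{d}(H-kt)^2},
\end{multline*}
where $\Obs$ and $\IC$ are the equivariant vector bundles \eqref{eq:bundles}.
\item We have $\QS=t^{p-1}\nabla-\nabla^p$. In particular, $\nabla\circ\QS=\QS\circ\nabla$.
\end{enumerate}
\end{thm}

Parts (i) and (ii), together with the last sentence of (iii), make up \cite[Theorem 1.2]{Lee23}. Expanding the residues gives the explicit formula of that paper (Remark~\ref{rem:expand}).

\subsection{Related work}
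The proof in \cite{Lee23} first reduces to the threefold $\mathrm{Tot}(\cO(-1)^{\oplus2}\to\PP^1)$. It then builds an equivariant version of Voisin's proof \cite{Voi96} of the Aspinwall--Morrison formula \cite{AM93}. The hard step is Voisin's theorem that a section of $\Obs$, defined on the open set of honest maps in $\cP_d$, extends continuously as a section of a quotient sheaf. One then has to control its zeros on every boundary stratum. Flatness is obtained separately, by adapting the gluing argument of \cite{SW22}.

The equality with the $p$-curvature in (iii) is an instance of a conjecture of Lee \cite{Lee25}, whose sign depends on the convention for $\nabla$. He proved it for $T^*(G/B)$ and almost all primes, using shift operators and a hypothesis comparing two definitions of them. It is also known for closed monotone manifolds \cite{PS26}, and for closed Calabi--Yau threefolds \cite{BLP26} by reduction to the local computation of \cite{Lee23}. There are categorical and abstract TQFT versions \cite{Rez26,Sei26}, and an analogue in quasimap $K$-theory \cite{BL25}. We use none of these results.

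\subsection{Methods}
Several ingredients are borrowed. The space $\cP_d$ and the bundle $\Obs$ come from \cite{AM93}. Vertical perturbations, and the observation that a limiting curve meets the zero section at its base points, come from \cite{Voi96}. Their equivariant versions, and the use of the simultaneous resolution \cite{Ati58} to deform $X$, come from \cite{Lee23}. The recursion in Section~\ref{sec:flat} is modeled on Givental's derivation of Picard--Fuchs equations from integrals over such projective spaces \cite{Giv95}.

The simplification has two sources. First, we do not extend the obstruction section. We cut off the perturbation near base points, which gives a smooth section on all of $\cP_d$. A zero of this section yields a function $M:\PP^1\to\Mat$ with bounded $\dbar M$, and the Arzel\`a--Ascoli theorem then shows that the cutoff creates no new zeros. This replaces the extension theorem, the stratification and the passage to the threefold. Second, we deduce flatness from the formula in (ii), so no gluing is needed.

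Beyond the definition of the operation, we use only textbook material: Serre duality and the elliptic estimate for $\dbar$ on the sphere, Sard's theorem, and Euler classes.

\subsection{Organization of the paper}
Section~\ref{sec:def} recalls the definition of $\QS$. Section~\ref{sec:moduli} chooses the auxiliary data. Section~\ref{sec:computation} proves (i) and (ii), and Section~\ref{sec:flat} proves (iii).

\section{Quantum Steenrod operations}\label{sec:def}

We recall the definition from \cite[Section 5]{Lee23} in the case at hand.

Let $C=\CC\cup\{\infty\}$, marked at $0$, $\infty$ and the $p$-th roots of unity. The group $G=\Zp\times S^1$ acts on $C\times X$ by rotating $C$ and the fibers of $X$. We normalize the equivariant parameters by
\[
t=c_1(T_\infty C)=-c_1(T_0C),\qquad h=c_1(\CC_h),
\]
where $\CC_h$ is the weight one representation of $S^1$.

Give $BG=B\Zp\times\CC\PP^\infty$ its standard product cell structure, whose cellular differential vanishes mod $p$. Orient the even-dimensional cells $\Delta_{m,n}$ so that they are dual to the monomials $t^mh^n$. Only cells of dimension at most $2p$ will occur. We therefore replace $EG$ by the compact free $G$-manifold $W=S^{2p+1}\times S^{2p+1}$, and lift each cell to $W$.

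Fix $d\ge1$ and $i,j\in\{0,1\}$. Let $I\subset C$ consist of the $p$-th roots of unity, together with $0$ if $i=1$ and $\infty$ if $j=1$. Put $r=|I|=p+i+j$. The auxiliary data are $G$-equivariant families, parametrized by $w\in W$, of almost complex structures $J_w$, inhomogeneous terms $\nu_w$ vanishing near the marked points, and cycles $Y_z(w)$ isotopic to a fiber, for $z\in I$. One considers pairs $(w,u)$, with $u:C\to X$ of degree $d$, such that
\begin{equation}\label{eq:problem}
\dbar_{J_w}u=\nu_w,\qquad u(z)\in Y_z(w)\quad(z\in I).
\end{equation}
Since $c_1(X)=0$, the expected real dimension over a cell $\Delta$ is $\dim\Delta+4-2r$.

\begin{defn}\label{def:operation}
The data are \emph{admissible} if, over all cells of dimension at most $2r-4$,
\begin{enumerate}[label=(\alph*)]
\item the solutions of \eqref{eq:problem} lie in a compact subset of $X$;
\item they are regular;
\item no stable map with bubbles satisfies \eqref{eq:problem}.
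\end{enumerate}
For admissible data and $m+n=r-2$, the coefficient of $q^dt^mh^n$ in $(\QS(b^i),b^j)$ is the signed number, mod $p$, of solutions over $\Delta_{m,n}$. No other monomials occur in degree $d$.

In degree zero one takes $\nu=0$, so that the moduli space is the copy of $X$ formed by the constant maps. The classical term is the cup product with the class cut out by the constraints at the roots of unity. Finally, $\QS$ is extended linearly in $q$ and the equivariant parameters.
\end{defn}

Conditions (a)--(c) make the count finite and stable under small perturbations of the data, so further genericity conditions can be arranged without changing it. As usual, independence of the data is part of the construction of the invariant. It is presupposed by the statement of Theorem~\ref{thm:main}, and, like \cite{Lee23}, we use it to compute with convenient data.

\section{Moduli spaces for $T^*\PP^1$}\label{sec:moduli}

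\subsection{Geometric setup}
For $s\in\CC$, let
\[
X_s=\{(\ell,M)\in\PP^1\times\Mat:\ \im M\subset\ell,\ \tr M=s\}.
\]
Then $X_0=X$ is the total space of $K\cong\cO(-2)$, where $K_\ell=\mathrm{Hom}(\CC^2/\ell,\ell)\subset\Mat$, and $X_s$ is an affine bundle over $\PP^1$ modeled on $K$. Adding to $M$ the orthogonal projection onto $\ell$, multiplied by $s$, identifies $X$ with $X_s$ fiber by fiber. This gives complex structures $J_s$ on $X$, and rotation by $\vartheta\in S^1$ carries $J_s$ to $J_{\vartheta s}$. It is the family used in \cite[Section 6.2]{Lee23}.

Fix a small invariant neighborhood $U\subset C$ of the marked points. Our data are smooth $G$-equivariant triples $(s,\nu,y)$ of the following kind.
\begin{itemize}
\item The map $s:W\to\CC_h$ depends only on the second factor of $W$. We take $J_w=J_{s(w)}$.
\item The term $\nu_w(z,\ell)$ is a $(0,1)$-form at $z\in C$ with values in $K_\ell$, and vanishes for $z\in U$. It is regarded as vertical, and constant along the fibers of $X$.
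\item For $z\in I$, we have a point $y_z(w)\in\CC\subset\PP^1$. We take $Y_z(w)$ to be the fiber over it.
\end{itemize}
These triples form a Fr\'echet space. Since the actions on $W$ and on its second factor are free, the data at any one point $w$ can be prescribed arbitrarily.

Write $u=(v,M)$. The equation $\dbar_{J_w}u=\nu_w$ says that $v:C\to\PP^1$ is holomorphic and that $M:C\to\Mat$ satisfies
\begin{equation}\label{eq:CR}
\im M\subset v,\qquad \tr M=s(w),\qquad \dbar M=\nu_w(\cdot,v).
\end{equation}
The constraints become $v(z)=y_z(w)$. Multiplying $(s,\nu)$ by a constant only rescales $M$, so we may take $s$ small enough for $J_w$ to be tame.

\begin{lem}\label{lem:holder}
There is a constant $\kappa$ such that $\|M\|_{C^{0,1/2}}\le\kappa\|\dbar M\|_{L^\infty}$ for every smooth $M:C\to\Mat$ each of whose rows vanishes somewhere.
\end{lem}
\begin{proof}
The kernel of $\dbar$ on functions consists of the constants, so the elliptic estimate bounds $\|dM\|_{L^4}$ by a multiple of $\|\dbar M\|_{L^4}$. Morrey's inequality then bounds the H\"older seminorm. Since each entry has a zero, the supremum is bounded too.
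\end{proof}

If $v$ has positive degree, it takes both coordinate axes as values, so each row of $M$ has a zero. Thus condition (a) always holds. The bound depends only on $\|\nu\|_{L^\infty}$, so cutting $\nu$ off far from the zero section would not change the solutions.

\subsection{Transversality}
Holomorphic maps $v:C\to\PP^1$ of degree $d$ are unobstructed, and form the open set $\cP_d^\circ\subset\cP_d$ of pairs without a common zero. Given $(w,v)$, the smooth $M$ satisfying the first two conditions of \eqref{eq:CR} form an affine space over the sections of $v^*K\cong\cO(-2d)$. So \eqref{eq:CR} has a solution exactly when
\[
o(w,v)=[\nu_w(\cdot,v)-\dbar M]\in H^1(C,v^*K)
\]
vanishes, and the solution is then unique. Hence the solutions of \eqref{eq:problem} over $\Delta$ are the zeros on $\Delta\times\cP_d^\circ$ of the section
\begin{equation}\label{eq:reduced}
\big(o(w,v),\ (v(z)-y_z(w))_{z\in I}\big),
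\end{equation}
where differences are taken in the affine chart. The linearization of the equation is triangular. Its diagonal entries are the complex linear operators $\dbar$ on $v^*T\PP^1$, which is surjective, and $\dbar$ on $v^*K$, which is injective. Therefore a solution is regular exactly when it is a transverse zero of \eqref{eq:reduced}, and the two have the same sign.

One notion covers all the degenerations we shall meet.

\begin{defn}
A \emph{degenerate solution} over $w$ is a solution $(v,M)$ of \eqref{eq:CR}, with $v$ holomorphic of any degree $d'\ge0$, such that $s(w)=0$ and each $z\in I$ satisfies $v(z)=y_z(w)$ or $M(z)=0$.
\end{defn}

\begin{lem}\label{lem:generic}
For generic $(s,\nu,y)$, over every cell $\Delta$ of dimension at most $2r-4$, the section \eqref{eq:reduced} is transverse to zero and there are no degenerate solutions. Such data are admissible.
\end{lem}
\begin{proof}
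Take a degenerate solution of degree $d'$, and let $S=\{z\in I:M(z)=0\}$. Since $M$ is traceless and holomorphic near $S$, it is a smooth section of $v^*K(-S)$. So $(w,v)\in\Delta\times\cP_{d'}^\circ$ is a zero of
\begin{equation}\label{eq:degenerate}
\big(s(w),\ [\nu_w(\cdot,v)],\ (v(z)-y_z(w))_{z\in I\setminus S}\big)\in\CC\oplus H^1(C,v^*K(-S))\oplus\CC^{I\setminus S}.
\end{equation}
The target has complex rank at least $1+(2d'+|S|-1)+(r-|S|)=2d'+r$. The domain has real dimension at most $(2r-4)+(4d'+2)=2(2d'+r-1)$. So \eqref{eq:degenerate} has no zeros if it is transverse to zero.

At any given $(w,v)$, the values of \eqref{eq:reduced} and \eqref{eq:degenerate} can be moved in every direction by varying the data. This is clear for the components involving $s$ and $y$. For the $H^1$ component, any form supported off $\overline U$ extends from the graph of $v$ to a variation of $\nu_w$. Such forms span $H^1$ by Serre duality, because a holomorphic section vanishing on an open set is zero. Sard's theorem now makes all of these countably many sections transverse for generic data. In particular (b) holds.

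For (c), note that $M$ is constant on a holomorphic sphere in $X_s$. If the sphere is nonconstant, then $\ell$ varies, which forces $M=0$ and $s=0$. So in a stable map with bubbles we have $s(w)=0$, and the principal component has $M=0$ wherever a bubble tree is attached. If the stable map satisfies the constraints, its principal component is therefore a degenerate solution.
\end{proof}

From now on we fix data as in Lemma~\ref{lem:generic}. Let $W'\subset W$ be the preimage of the $(2r-4)$-skeleton. It is compact, and by equivariance there are no degenerate solutions over it.

\section{Computation of the operation}\label{sec:computation}

\subsection{The cutoff sections}
On $C\times\cP_d$, let $L=\cO_C(d\cdot 0)\boxtimes\cO_{\cP_d}(1)$ with its natural $\Zp$-action, and put $H=c_1(\cO_{\cP_d}(1))$. Let $P$ be the tautological column vector of two sections of $L$. We use the same letter for a point of $\cP_d$. Define $G$-equivariant bundles on $\cP_d$ by
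\begin{equation}\label{eq:bundles}
\Obs=H^1(C,L^{-1})^{\oplus2}\otimes\CC_h,\qquad \IC=\bigoplus_{z\in I}L|_z,\qquad \mathcal E=\Obs\oplus\CC_h\oplus\IC.
\end{equation}

Fix an invariant Hermitian metric on $L$ and an invariant area form on $C$ of total area one. Since $d\ge1$, the operator $\dbar$ on $\cO_C(-d\cdot0)$ is injective. Hodge theory provides an equivariant complex linear left inverse $\Gamma$, and $\dbar\Gamma\eta=\eta$ whenever $[\eta]=0$ in $H^1$.

Choose a smooth function $\rho:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. The matrix $\nu_w(z,[P(z)])$ has image in the line $[P(z)]$. So for $\epsilon>0$ there is a unique smooth row vector $\eta_\epsilon$ of $L^{-1}$-valued $(0,1)$-forms with
\[
P\eta_\epsilon=\rho(|P|/\epsilon)\,\nu_w(\cdot,[P]).
\]
Put $M_\epsilon=P\,\Gamma\eta_\epsilon$, which is a function $C\to\Mat$, and define
\[
\sigma_\epsilon(w,P)=\Big([\eta_\epsilon],\ \ s(w)-\int_C\tr M_\epsilon,\ \ \big((-y_z(w),1)\,P(z)\big)_{z\in I}\Big).
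\]
This is a smooth equivariant section of $\mathcal E$ over all of $W\times\cP_d$. Over $W\times\cP_d^\circ$, define $\eta_0$, $M_0$ and $\sigma_0$ in the same way, with $\rho$ replaced by $1$. Since $\nu$ is traceless, at a zero of $\sigma_\epsilon$ the function $\tr M_\epsilon$ is holomorphic, hence constant. Thus at such a zero
\begin{equation}\label{eq:cutoff}
\dbar M_\epsilon=\rho(|P|/\epsilon)\,\nu_w(\cdot,[P]),\qquad\tr M_\epsilon=s(w).
\end{equation}

\begin{lem}\label{lem:same}
The sections $\sigma_0$ and \eqref{eq:reduced} have the same zeros, and near them they differ by a complex linear bundle isomorphism.
\end{lem}
\begin{proof}
This is clear for the components indexed by $I$. For the others, let $v=[P]$. The $(0,1)$-forms with values in $v^*K$ are the $P\eta$ with $\eta P=0$. Consider
\[
T:H^1(C,v^*K)\to H^1(C,L^{-1})^{\oplus2}\oplus\CC,\qquad T[P\eta]=\Big([\eta],\,-\int_C(\Gamma\eta)P\Big).
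\]
It is well defined because $\Gamma\dbar=\mathrm{id}$. If $T[P\eta]=0$, then $\eta=\dbar\Gamma\eta$, and $(\Gamma\eta)P$ is holomorphic with mean zero. Hence $P\Gamma\eta$ is a section of $v^*K$, and it is a primitive of $P\eta$. So $T$ is injective, and it is bijective because both sides have dimension $2d-1$.

Finally, $o(w,v)=[P(\eta_0-\dbar\psi)]$ for any smooth row vector $\psi$ with $\psi P=s(w)$. Therefore $T(o)=([\eta_0],\,s(w)-\int_C\tr M_0)$.
\end{proof}

\subsection{Compactness}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:compact}
There is $\delta>0$ such that, for all $0\le\epsilon\le\delta$, every zero $(w,P)$ of $\sigma_\epsilon$ with $w\in W'$ satisfies $\min_C|P|\ge\delta$.
\end{lem}
\begin{proof}
Otherwise there are zeros $(w_k,P_k)$ of $\sigma_{\epsilon_k}$, with $\epsilon_k\to0$, which converge to some $(w,P)$ with $w\in W'$ and $P\notin\cP_d^\circ$. Let $A\subset C$ be the finite nonempty set where $P$ vanishes, and let $v$ be the holomorphic extension of $[P]$ across $A$. Write $M_k$ for the function $M_{\epsilon_k}$ at $(w_k,P_k)$. Since $M_k=P_k\,\Gamma\eta_{\epsilon_k}$, for any linear form $\lambda$ on $\CC^2$,
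\begin{equation}\label{eq:key}
\lambda M_k\ \text{ vanishes at every zero of }\ \lambda P_k.
\end{equation}
As $d\ge1$, each row of $M_k$ therefore has a zero. By \eqref{eq:cutoff} and Lemma~\ref{lem:holder}, the $M_k$ are bounded in $C^{0,1/2}$. After passing to a subsequence, they converge uniformly to some $M$.

Off $A$, the uniformly bounded forms $\dbar M_k$ converge pointwise to $\nu_w(\cdot,v)$. By dominated convergence, $\dbar M=\nu_w(\cdot,v)$ holds weakly on all of $C$, so $M$ is smooth. The conditions $\im M\subset v$ and $\tr M=s(w)$ hold off $A$, hence everywhere. Thus $(v,M)$ solves \eqref{eq:CR}.

Let $a\in A$, and take $\lambda$ with $\lambda P\not\equiv0$. By Hurwitz's theorem, $\lambda P_k$ has a zero $a_k$ with $a_k\to a$. Then \eqref{eq:key} and uniform convergence give $\lambda M(a)=0$. Such $\lambda$ span the dual of $\CC^2$, so $M(a)=0$. In particular $s(w)=\tr M(a)=0$. At points $z\in I\setminus A$, the constraint $v(z)=y_z(w)$ passes to the limit. So $(v,M)$ is a degenerate solution, contradicting Lemma~\ref{lem:generic}.
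\end{proof}

\subsection{The Chern class integral}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
In degree zero, the constraints at the roots of unity cut out the zeros of a section of the pullback of $\cO_{\PP^1}(1)$ tensored with the regular representation of $\Zp$. Its Euler class is $\prod_{k\in\Fp}(b+kt)=b^p-t^{p-1}b$. This proves (i).

For $d\ge1$, take $\epsilon=\delta/2$. The sections $\sigma_\epsilon$ and $\sigma_0$ agree on the open set where $\min_C|P|>\epsilon$. By Lemma~\ref{lem:compact}, this set contains all their zeros over $W'$. By Lemmas~\ref{lem:generic} and~\ref{lem:same}, $\sigma_\epsilon$ therefore has no zeros over cells of dimension less than $2r-4$. Over a cell of dimension $2r-4$, its zeros are transverse, and are the solutions of \eqref{eq:problem} with the same signs.

Now $\sigma_\epsilon$ is a global section on the $\cP_d$-bundle $W\times_G\cP_d\to W/G$. So the cellular cochain which counts its zeros over each $(2r-4)$-cell represents the fiber integral of the Euler class of $\mathcal E$. By Definition~\ref{def:operation}, the coefficient of $q^d$ in $(\QS(b^i),b^j)$ is thus
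\[
\int_{\cP_d}\ctop(\mathcal E)=h\int_{\cP_d}\ctop(\Obs)\,\ctop(\IC).
\]

It remains to list the weights. The basis $z^{-k}$ of $H^0(\cO_C(d\cdot0))$, for $0\le k\le d$, has Chern roots $-kt$. So $H$ satisfies the relation $\prod_{k=0}^d(H-kt)^2=0$. The Serre dual of $H^1(\cO_C(-d\cdot0))$ has the basis $z^{-k-1}dz$, for $1\le k\le d-1$, again with Chern roots $-kt$. Hence
\[
\ctop(\Obs)=\prod_{k=1}^{d-1}(h-H+kt)^2.
\]
We have $c_1(L|_0)=H-dt$ and $c_1(L|_\infty)=H$. The fibers at the roots of unity sum to $\cO_{\cP_d}(1)$ tensored with the regular representation. Hence
\[
\ctop(\IC)=(H^p-t^{p-1}H)\,(H-dt)^iH^j.
\]
Finally, the integral over $\cP_d$ of a polynomial $F(H)$ is the coefficient of $H^{2d+1}$ in its remainder modulo the relation. This is the coefficient of $H^{-1}$ in the expansion at infinity of $F/\prod_{k=0}^d(H-kt)^2$, which is the sum of the residues.
\end{proof}

\begin{rem}\label{rem:expand}
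Write $d=\alpha p+\beta$ with $0\le\beta<p$, and substitute $H=x+ct$. Each block of $p$ consecutive factors $H-kt$ has product $x(x^{p-1}-t^{p-1})$. So the residue at $ct$ is the coefficient of $x^{2\alpha-2}$ in the Laurent series
\[
(x^{p-1}-t^{p-1})^{1-2\alpha}\,(x+(c-d)t)^i(x+ct)^j\,\frac{\prod_{k=1}^{d-1}(x+(c-k)t-h)^2}{\prod_{k=0}^{\beta}(x+(c-k)t)^2}.
\]
For $0\le c\le\beta$, the denominator contains the factor $x^2$. Removing it gives the localization formula of \cite[Section 6.3]{Lee23}.
\end{rem}

\begin{rem}\label{rem:product}
The same argument applies with $G=S^1$ and $I$ a set of two or three points. It gives the degree $d$ invariants $\langle b,b,1\rangle_d=0$ and $\langle b,b,b\rangle_d=h$. By \eqref{eq:pairing}, this is the formula for $b\ast b$ in \eqref{eq:connection}.
\end{rem}

\section{Covariant constancy}\label{sec:flat}

We extend scalars to $R=\Fp(t,h)$, and work in the free $R[\![q]\!]$-module with basis $1,b$. By \eqref{eq:pairing} and \eqref{eq:connection}, the operator $b\,\ast$ is self-adjoint. For a rational function of $H$, write $\mathrm{Res}$ for the sum of its residues at the points $ct$ with $c\in\Fp$. This sum is unchanged by the substitution $H\mapsto H+t$. Put
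\[
\Omega_0(H)=\frac{h}{H^2(H-h)^2},\qquad \Omega_d(H)=\frac{h\prod_{k=1}^{d-1}(H-kt-h)^2}{\prod_{k=0}^d(H-kt)^2}\quad(d\ge1).
\]
By \eqref{eq:pairing}, $\mathrm{Res}\,F(H)\Omega_0=(F(b),1)$ for every polynomial $F$. For $g\in R[x]$ and $j\ge0$, set
\[
A_j(g)=\sum_{d\ge0}q^d\,\mathrm{Res}\ H^j\,g(H-dt)\,\Omega_d(H).
\]
Define the vector $\Phi(g)$ by $(\Phi(g),b^j)=A_j(g)$ for $j=0,1$.

\begin{prop}\label{prop:recursion}
For every $g\in R[x]$, we have $\Phi(g)=g(-\nabla)\,1$.
\end{prop}
\begin{proof}
For $d\ge1$ and $j\le1$, the function $H^j\Omega_d$ is $O(H^{-3})$ at infinity, so its residues sum to zero. Hence $\Phi(1)=1$. It remains to show that $\Phi(xg)=-\nabla\Phi(g)$.

The function $H^2\Omega_0$ has no pole at any $ct$. For $d\ge1$, the definition gives
\[
H^2\,\Omega_d(H)=(H-t-h)^2\,\Omega_{d-1}(H-t).
\]
Substituting $H\mapsto H+t$ in the residues yields $A_2=q\,(A_2-2hA_1+h^2A_0)$, that is,
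\[
A_2=\frac{q}{1-q}\,(h^2A_0-2hA_1).
\]
Comparing with \eqref{eq:connection}, we get $A_{j+1}(g)=(\Phi(g),b\ast b^j)=(b\ast\Phi(g),b^j)$ for $j=0,1$. Passing from $g$ to $xg$ multiplies the $d$-th integrand by $H-dt$. Therefore
\[
A_j(xg)=A_{j+1}(g)-tq\partial_qA_j(g)=(-\nabla\Phi(g),b^j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $f(x)=x^p-t^{p-1}x$, so that $f(x-t)=f(x)$. Since $f(H)=f(H-dt)$, parts (i) and (ii) say that $\QS(b^i)=\Phi(x^if)$ for $i=0,1$. As $-\nabla1=b$, Proposition~\ref{prop:recursion} gives
\[
\QS(b^i)=f(-\nabla)\,(-\nabla)^i\,1=f(-\nabla)\,b^i.
\]
From $\nabla\circ q=q\circ(\nabla+t)$ and the periodicity of $f$, the operator $f(-\nabla)$ commutes with $q$. It also preserves the $q$-adic filtration, so it is $R[\![q]\!]$-linear. Two $R[\![q]\!]$-linear operators which agree on a basis are equal. Hence $\QS=f(-\nabla)=t^{p-1}\nabla-\nabla^p$, and this commutes with $\nabla$.
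\end{proof}

\end{document}
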